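\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Znu}{\mathbb{Z}^{\nu}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Alloc}{\Al_{\mathrm{loc}}}
\newcommand{\vN}{\mathfrak{M}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\title{On fermion grading symmetry at non-zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Moriya asked whether temperature states of lattice fermion systems always
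preserve fermion grading symmetry. We show that they do not, and we find the
optimal growth conditions on the interaction under which they do. Let $\eps_j$
be the energy scale of the Majorana operators at the site $j\in\Znu$. For a
nondecreasing function $g$, the bound $\eps_j\le g(|j|)$ forces all Gibbs
states of all finite-range potentials at inverse temperature $\beta$ to be
even if and only if $\sum_j e^{-|\beta| g(|j|)}=\infty$. For arbitrary
potentials $\liminf\eps_j<\infty$ suffices, and no bound tending to infinity
does.

We also prove that, for even dynamics having the local algebra as a core, the
locally thermally stable states are exactly the even KMS states. For general
potentials, noneven locally thermally stable states exist.
\end{abstract}

\section{Introduction}

In algebraic terms, the univalence superselection rule says that physical
states are even, that is, invariant under the automorphism $\Theta$ which
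reverses the sign of every fermion field. We ask to what extent this rule
follows from thermal equilibrium, without any translation invariance.

Let us review what is known. Translation invariant states are even \cite{LR},
and the algebra at infinity contains no nonzero odd element \cite{ROB}. On the
other hand, some quasi-free states have odd elements in their centers
\cite{MV}. Moriya proved that a state $\omega$ with the cluster property and
its transform $\omega\Theta$ cannot be disjoint outside every local region
\cite[Proposition 1]{M}. This excludes a macroscopic breaking of the symmetry,
but it allows $\omega\ne\omega\Theta$. He left open whether noneven Gibbs or
KMS states exist. He showed that if they do, then certain noneven KMS states
of a perturbed dynamics violate the local thermal stability (LTS) condition
\cite[Proposition 5]{M}. The equivalence of the LTS and KMS conditions is
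known for spin systems \cite{AS,SEW} and for \emph{even} states of fermion
systems \cite{AMLTS}. For a recent use of LTS, and the difficulties caused by
noneven states, see \cite{M25}.

We begin with general quasi-local systems. The cluster assumption in Moriya's
result is easily removed (Proposition \ref{pro:far}), and a modular condition
gives the stronger conclusion $\omega=\omega\Theta$
(Proposition \ref{pro:mod}).

We then answer the open question for lattice fermions. Let $\eps_j$ be the
larger of the norms of the time derivatives of the two Majorana operators at
$j$. All Gibbs states are even if $\liminf\eps_j<\infty$, whereas the symmetry
can be broken at every temperature with $\eps_j\to\infty$ arbitrarily slowly
(Theorem \ref{thm:gen}). For KMS states, the first of these two statements can
also be read off from the criterion of Fannes, Vanheuverzwijn and Verbeure
\cite{FVV}; see Remark 1.

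Our main result concerns finite-range potentials with unbounded $\eps_j$,
where that bounded-energy argument no longer applies. For nondecreasing $g$,
the bound $\eps_j\le g(|j|)$ guarantees the symmetry exactly when
\[
 \sum_{j\in\Znu}e^{-|\beta| g(|j|)}=\infty
\]
(Theorem \ref{thm:fr}). The interaction need not be quadratic or commuting,
and the temperature is arbitrary.

Finally we turn to local thermal stability. Under the assumptions on the
dynamics made in \cite{M}, and with no growth condition, every LTS state is
even (Theorem \ref{thm:lts}). Hence \emph{every} noneven KMS state violates
LTS. The assumptions on the dynamics cannot simply be omitted
(Proposition \ref{pro:ltsodd}). The LTS condition and a finite-volume
characterization of it are given in the Appendix.

\section{Notation and known results}

We use graded quasi-local systems as in \cite[\S2]{M}, and need only the
following of their structure. There is a unital $C^*$-algebra $\Al$ with an
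involutive automorphism $\Theta$, and an increasing family of
$\Theta$-invariant subalgebras $\Al_O$ indexed by regions. An element is even
or odd if $\Theta(A)=A$ or $\Theta(A)=-A$. The local regions form a directed
set, and $\Alloc$ is the union of their algebras. For every $O$, the set
$\Alloc\cap\Al_O$ is dense in $\Al_O$. Each $O$ has a complement $O^c$, which
decreases as $O$ increases. Homogeneous elements of $\Al_O$ and $\Al_{O^c}$
anticommute if both are odd, and commute otherwise.

A state $\vp$ with GNS triplet $(\mathcal H,\pi,\Omega)$ is called modular if
$\Omega$ is separating for $\vN=\pi(\Al)''$. We then write $\Delta$, $\cJ$ and
$\sigma_t$ for the modular operator, conjugation and group, and $\delta_\vp$
for the generator of $\sigma_t$.

From \S\ref{sec:gen} on, $\Al$ is the CAR algebra generated by $a_j$,
$j\in\Znu$, and $|j|$ is the maximum norm. The Majorana operators
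\[
 \gamma_j=a_j+a_j^*,\qquad \gamma_j'=i(a_j^*-a_j)
\]
are mutually anticommuting self-adjoint unitaries. Let $\tr$ be the tracial
state and $E_\J$ the trace preserving conditional expectation onto $\Al_\J$.
It fixes the Majorana monomials supported in $\J$ and annihilates the others.

As in \cite{AM,M}, a potential assigns to each finite $\K\neq\emptyset$ an
even self-adjoint $\Phi(\K)\in\Al_\K$ with $E_\J(\Phi(\K))=0$ for
$\J\subsetneq\K$, in such a way that
\[
 H(\I)=\lim_{\J\nearrow\Znu}\ \sum_{\K\subset\J,\ \K\cap\I\ne\emptyset}\Phi(\K)
\]
exists in norm for each finite $\I$. It defines a derivation on $\Alloc$ by
$\delta(A)=i[H(\I),A]$ for $A\in\Al_\I$. It has range $r$ if $\Phi(\K)=0$
whenever $\operatorname{diam}\K>r$. We put
\[
 \eps_j=\max\{\|\delta(\gamma_j)\|,\ \|\delta(\gamma_j')\|\}.
\]
Then
\begin{equation}\label{eq:eps}
 \|H(\{j\})\|\le\eps_j\le2\|H(\{j\})\|,\qquad
 \|\Phi(\K)\|\le 2^{|\K|}\eps_j\quad(j\in\K).
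\end{equation}
The first inequality holds because the conjugates of $H(\{j\})$ by
$1,\gamma_j,\gamma_j',\gamma_j\gamma_j'$ sum to zero, and differ from
$H(\{j\})$ by at most $0,\eps_j,\eps_j,2\eps_j$. The last one follows from
$\Phi(\K)=\sum_{\J\subset\K}(-1)^{|\K\setminus\J|}E_\J(H(\{j\}))$.

A $(\delta,\beta)$-Gibbs state is a modular state such that $\pi(\Alloc)$ lies
in the domain of $\delta_\vp$ and
\begin{equation}\label{eq:gibbs}
 \delta_\vp(\pi(A))=-\beta\,\pi(\delta(A)),\qquad A\in\Alloc .
\end{equation}
This is \cite[Definition 3]{M} expressed through generators. It does not
presuppose a dynamics on $\Al$. An even dynamics is a strongly continuous
automorphism group $\alpha_t$ commuting with $\Theta$. The two assumptions
made in \cite{M} are:
\begin{itemize}
\item[(I)] the generator of $\alpha_t$ extends $\delta$;
\item[(II)] $\Alloc$ is a core for this generator.
\end{itemize}
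Under (I), each $(\alpha_t,\beta)$-KMS state is a $(\delta,\beta)$-Gibbs
state, since $\sigma_t\pi=\pi\alpha_{-\beta t}$. Thus our evenness results
for Gibbs states apply to KMS states.

\section{Fermion grading symmetry for general quasi-local systems}

The following elementary statement contains \cite[Proposition 1]{M}, because
disjoint states are at distance $2$. Its proof is the classical
anticommutation argument; compare \cite{LR,ROB}.

\begin{pro}\label{pro:far}
For every state $\omega$ of a graded quasi-local system,
$\|(\omega-\omega\Theta)|_{\Al_{O^c}}\|\to0$ along the local regions $O$.
\end{pro}

\begin{proof}
The norm decreases with $O$. Suppose that its limit exceeds $2c>0$. Then each
$\Al_{O^c}$ contains a local odd self-adjoint contraction $A$ with
$\omega(A)>c$. Enlarging $O$ successively, we obtain mutually anticommuting
elements $A_1,A_2,\dots$ of this kind. Since $(A_1+\dots+A_n)^2\le n$, we get
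$nc\le\sqrt n$ for all $n$, which is absurd.
\end{proof}

Call a bounded sequence $x_n$ of operators on $\mathcal H$
\emph{$\Theta$-central} if $\|x_n\pi(A)-\pi(\Theta(A))x_n\|\to0$ for every
$A\in\Al$.

\begin{pro}\label{pro:mod}
Let $\vp$ be a modular state. Suppose that there are self-adjoint unitaries
$u_n\in\vN$ in the domain of $\delta_\vp$ such that $u_n$ and
$d_n=\delta_\vp(u_n)$ are both bounded $\Theta$-central sequences. Then $\vp$
is even.
\end{pro}

\begin{proof}
Put $L=\log\Delta$ and $c=\sup_n\|d_n\|$. Let $X$ and $Y$ be the weak limits,
along one free ultrafilter, of the self-adjoint operators
\[
 X_n=u_n\cJ u_n\cJ,\qquad Y_n=d_n\cJ u_n\cJ+u_n\cJ d_n\cJ .
\]
Both $X$ and $Y$ commute with $\cJ$ and intertwine $\pi$ with $\pi\Theta$.
Differentiating
$\Delta^{it}X_n\Delta^{-it}=\sigma_t(u_n)\cJ\sigma_t(u_n)\cJ$ and taking the
limit, we obtain
\begin{equation}\label{eq:form}
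 i(L\xi,X\eta)-i(\xi,XL\eta)=(\xi,Y\eta),\qquad \xi,\eta\in D(L).
\end{equation}

Let $z$ belong to the center $\mathfrak Z$ of $\vN$. It commutes with $\Delta$
and with each $X_n$. For $\xi=u_nz\Omega$ we have
$(z\Omega,X_nz\Omega)=(\xi,\Delta^{1/2}\xi)$ and $iL\xi=d_nz\Omega$. Jensen's
inequality therefore gives
\begin{equation}\label{eq:jensen}
 (z\Omega,Xz\Omega)\ge e^{-c/2}\|z\Omega\|^2,\qquad z\in\mathfrak Z .
\end{equation}
An element of $\vN'$ commuting with $\cJ$ lies in $\mathfrak Z$. Hence
$X^2\in\mathfrak Z$, and \eqref{eq:jensen}, applied to the kernel projection,
shows that $\ker X=0$. So $U=\operatorname{sgn}X$ is a self-adjoint unitary
which implements $\Theta$ and commutes with $\cJ$ and $\mathfrak Z$.

For the same reason $y=UY\in\mathfrak Z$. The vectors $\xi=|X|y\Omega$ and
$\eta=\Omega$ are annihilated by $L$, so \eqref{eq:form} gives
$(y\Omega,Xy\Omega)=0$. By \eqref{eq:jensen}, $y=0$. Now \eqref{eq:form} says
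that $X$, and hence $U$, commutes with $\Delta^{it}$.

The vector state of $U\Omega$ on $\vN$ extends $\vp\Theta$ and has the same
modular group as $\vp$. It is therefore given by a density affiliated with
$\mathfrak Z$ \cite[Proposition 5.3.29]{BR}. The two states agree on
$\mathfrak Z$, so this density is $1$.
\end{proof}

\section{Temperature states for arbitrary potentials}\label{sec:gen}

We first construct noneven KMS states. The mechanism is that of the non-factor
quasi-free states of \cite{MV}, and of the unpaired Majorana operator in
Kitaev's chain \cite{KIT}. For KMS states of quasi-free dynamics see also
\cite{A70}.

Partition the set of all Majorana operators into finite nonempty sets
$S_0,S_1,\dots$, where $|S_0|$ is odd and every other $|S_k|$ is even. Let
$P_k$ be the product of the members of $S_k$, with a phase making it
self-adjoint. The $P_k$ are commuting unitaries. Given $h_k>0$, consider the
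potential with formal Hamiltonian
\begin{equation}\label{eq:model}
 -\tfrac12\sum_{k\ge1}h_kP_k .
\end{equation}
Then $\delta(\gamma)=0$ for $\gamma\in S_0$, and $\|\delta(\gamma)\|=h_k$ for
$\gamma\in S_k$, $k\ge1$.

\begin{lem}\label{lem:model}
The potential \eqref{eq:model} generates an even dynamics satisfying
{\rm(I, II)}. If $\sum_ke^{-|\beta|h_k}<\infty$, this dynamics has a noneven
KMS state at $\beta$.
\end{lem}

\begin{proof}
Let $\mathcal C_n$ be the algebra generated by $S_0\cup\dots\cup S_n$. It is
finite-dimensional and $\delta$-invariant, and the first $n$ terms of
\eqref{eq:model} implement $\delta$ on it. Since
$\bigcup_n\mathcal C_n=\Alloc$, we obtain a dynamics leaving $\Alloc$
invariant, and (I, II) follow.

The self-adjoint unitary $f_n=P_0\cdots P_n$ is central in $\mathcal C_n$,
being a multiple of the product of all its generators, whose number is odd.
With $t_k=\tanh(\beta h_k/2)$, the state
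\[
 \psi_n(A)=\tr\Bigl((1+f_n)\prod_{k=1}^n(1+t_kP_k)\,A\Bigr)
\]
therefore satisfies the KMS condition on $\mathcal C_n$. Any weak$^*$ limit
point $\psi$ is a KMS state of $\Al$. The element $P_0$ is odd, and
$|\psi(P_0)|=\prod_k|t_k|>0$.
\end{proof}

\begin{thm}\label{thm:gen}
{\rm(i)} If $\liminf_{|j|\to\infty}\eps_j<\infty$, then every
$(\delta,\beta)$-Gibbs state is even, for every $\beta\in\R$.

{\rm(ii)} Let $g:\Znu\to[0,\infty)$ tend to infinity. There is a potential
with $\eps_j\le g(j)$ for all $j$ which generates an even dynamics satisfying
{\rm(I, II)} and has noneven KMS states at every $\beta\ne0$.
\end{thm}

\begin{proof}
(i) Take $u_n=\gamma_{j_n}$ with $|j_n|\to\infty$ and $\eps_{j_n}$ bounded.
For local $A$ and large $n$ we have $u_nA=\Theta(A)u_n$, so $\pi(u_n)$ is
$\Theta$-central. Applying $\delta$ gives
\[
 \delta(u_n)A-\Theta(A)\delta(u_n)=\Theta(\delta(A))u_n-u_n\delta(A)\to0 .
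\]
By \eqref{eq:gibbs}, Proposition \ref{pro:mod} applies.

(ii) List the Majorana operators in a sequence. Cut it into consecutive
intervals $S_0,S_1,\dots$ of the required parities, so long that $g\ge k$ at
all sites occurring in $S_k$. Apply Lemma \ref{lem:model} with $h_k=k$.
\end{proof}

\noindent\textit{Remark 1.}
Part (i) covers all Gibbs states of all translation covariant potentials. By
\cite{FVV}, an automorphism commuting with a dynamics fixes all KMS states if
it is a pointwise limit of $\operatorname{Ad}u_n$ with $\|\delta(u_n)\|$
bounded; see also \cite{FP}. Since $\operatorname{Ad}\gamma_j\to\Theta$, this
gives (i) for KMS states. What Proposition \ref{pro:mod} adds is that no
dynamics is needed: the evenness of the modular group is derived.

\section{The threshold for finite-range potentials}

The examples of Theorem \ref{thm:gen}(ii) involve arbitrarily large sets
$S_k$. For finite range the threshold is different.

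\begin{thm}\label{thm:fr}
Let $\beta\ne0$ and let $g:[0,\infty)\to(0,\infty)$ be nondecreasing. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] $\sum_{j\in\Znu}e^{-|\beta|g(|j|)}=\infty$.
\item[\rm(b)] For every finite-range potential with $\eps_j\le g(|j|)$ for all
$j$, every $(\delta,\beta)$-Gibbs state is even.
\end{itemize}
If {\rm(a)} fails, there is a quadratic nearest-neighbor potential obeying
this bound whose dynamics satisfies {\rm(I, II)} and has a noneven KMS state
at $\beta$.
\end{thm}

The proof rests on the next lemma. Informally, it says that the parity of a
cube $\Lambda$ is flipped thermally with probability of order at least
$|\Lambda|e^{-h}$, whatever happens outside.

\begin{lem}\label{lem:cube}
Given $\nu$ and $r$, there are $h_0,\kappa>0$ with the following property. Let
$h\ge h_0$ and let $\Lambda$ be a cube with $3\lceil h^5\rceil$ sites on each
side. Let $\Phi$ have range $r$ and satisfy $\eps_j\le h$ on $\Lambda$, and
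let $\vp$ be a $(\delta,1)$-Gibbs state. Then there is an even
$R\in\Al_\Lambda$ such that
\[
 \kappa|\Lambda|e^{-h}\le R\le1,\qquad
 |\vp(AR)|\le e^{-2h}\|A\|\quad\text{for all odd }A\in\Al_{\Lambda^c}.
\]
\end{lem}

We use two tools from other contexts: the quasi-local energy-lowering part of
an operator, as in Hastings and Koma \cite{HK}, and the Gaussian operator
Fourier transform, as in the Gibbs sampler of Chen, Kastoryano and Gily\'en
\cite{CKG}.

\begin{proof}
Positive constants $C,c,v$ depend only on $\nu$ and $r$, the first two may
change from line to line, and $h$ is large. A quantity is \emph{negligible} if
for every $p$ it is $O(e^{-ph})$, with a constant depending only on $p,\nu,r$.
We identify $\Al$ with $\pi(\Al)$ and put $\alpha_t=\sigma_{-t}$ on $\vN$. Its
generator extends $\delta$, and $\vp$ is an $(\alpha_t,1)$-KMS state of $\vN$.

\medskip\noindent\textit{Step 1: locality.}
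Let $\ell=\lceil h^5\rceil$, let $\B$ be the central cube of side $\ell$, and
let $m=|\B|$. Put
\[
 H=\sum_{\K\subset\Lambda}\Phi(\K),\qquad W=H(\Lambda)-H,\qquad
 \tau_z(X)=e^{izH}Xe^{-izH}.
\]
By \eqref{eq:eps}, $\|H\|,\|W\|\le Chm\le h^C$. For $j\in\B$ we have
$\|[H,\gamma_j]\|\le h$. The fermionic Lieb--Robinson bound
\cite[Theorem 3.1]{NSY}, together with \eqref{eq:eps}, gives
\begin{equation}\label{eq:LR}
 \|\tau_t(\gamma_j)Y-\Theta(Y)\tau_t(\gamma_j)\|
 \le C\|Y\|(e^{vh|t|}-1)e^{-\operatorname{dist}(j,\K)}
\end{equation}
for $j\in\B$, finite $\K\not\ni j$ and homogeneous $Y\in\Al_\K$. The element
$W$ is even and supported at distance at least $\ell-r$ from $\B$. Integrating
$\frac{d}{ds}\alpha_s\tau_{t-s}(\gamma_j)=\alpha_s(i[W,\tau_{t-s}(\gamma_j)])$,
we obtain
\[
 \|\alpha_t(\gamma_j)-\tau_t(\gamma_j)\|\le e^{-h^4}
 \qquad(j\in\B,\ |t|\le2h^3).
\]
For $X\in\Al_\Lambda$ define the seminorm
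$d(X)=\sup_{|t|\le2h^2}\|\alpha_t(X)-\tau_t(X)\|$. It follows that
\begin{equation}\label{eq:d}
 d(\tau_s(\gamma_j))\le2e^{-h^4}\qquad(j\in\B,\ |s|\le h^3).
\end{equation}
Also $d(X^*)=d(X)$, $d(XY)\le d(X)\|Y\|+\|X\|d(Y)$, and
$d(X^{-1})\le\|X^{-1}\|^2d(X)$.

\medskip\noindent\textit{Step 2: a consequence of the KMS condition.}
Let $\chi(t)=(2/\pi)^{1/4}e^{-t^2}$, so that $\int\chi^2=1$. For
$X\in\Al_\Lambda$ put
\[
 \widehat X(\mu)=\frac1{\sqrt{2\pi}}\int\chi(t)e^{-i\mu t}\tau_t(X)\,dt,
 \qquad \M(X)=\int\chi(t)^2\tau_t(X)\,dt .
\]
The map $\M$ is positive and unital. With $\Real Y=(Y+Y^*)/2$, Plancherel's
theorem for $\chi(t)\tau_t(X)$ and its derivative gives
\begin{equation}\label{eq:planch}
\begin{aligned}
 &\int\widehat X^*\widehat X\,d\mu=\M(X^*X),&&
 \int\widehat X\widehat X^*\,d\mu=\M(XX^*),\\
 &\int\mu\,\widehat X^*\widehat X\,d\mu=\M(\Real(X^*[H,X])),\quad&&
 \int\mu^2\widehat X^*\widehat X\,d\mu\le h^C\|X\|^2,
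\end{aligned}
\end{equation}
where $\widehat X^*$ means $\widehat X(\mu)^*$. Consider the positive elements
\[
 T_X(\mu)=\widehat X(\mu)^*\widehat X(\mu)
 +e^{\mu+1/2}\widehat X(\mu+1)\widehat X(\mu+1)^* .
\]
Let $X$ be odd, with $\|X\|\le C$ and $d(X)$ negligible. We claim that
\begin{equation}\label{eq:null}
 |\vp(AT_X(\mu))|\le(1+e^\mu)\eta
\end{equation}
for all $\mu\in\R$ and all odd contractions $A\in\Al_{\Lambda^c}$. Here and
below, $\eta$ denotes a negligible quantity independent of $\mu$ and $A$.

To see this, write
\begin{equation}\label{eq:xz}
 x_z=\tau_z(\widehat X(\mu))
 =\frac1{\sqrt{2\pi}}\int\chi(t-z)e^{-i\mu(t-z)}\tau_t(X)\,dt ,
\end{equation}
and define $y_z=\alpha_z(y_0)\in\vN$ by the same integral with $\alpha_t$ in
place of $\tau_t$. Note that $x_{-i/2}=e^{\mu/2+1/4}\widehat X(\mu+1)$, and
that each $x_z$ anticommutes with $A$. For $|\Imag z|\le2$,
\[
 \|x_z\|,\|y_z\|\le Ce^{-\mu\Imag z},\qquad
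 \|x_z-y_z\|\le\eta e^{-\mu\Imag z}\ \text{ if }|\Real z|\le h^2 .
\]
Put $Z=y_{-i/2}y_{-i/2}^*$ and $F(z)=\vp(A\alpha_z(Z))$. Since
$\alpha_z(Z)=y_{z-i/2}\,y_{\bar z-i/2}^*$, the entire function $F$ is bounded
by $Ce^\mu$ for $|\Imag z|\le1$. Let $\approx$ denote equality up to
$(1+e^\mu)\eta$. The KMS condition gives
\[
 \vp(Ax_0^*x_0)\approx\vp(Ay_0^*y_0)=\vp(y_{-i}Ay_0^*)
 \approx-\vp(Ay_{-i}y_0^*)=-F(-i/2).
\]
Hence $\vp(AT_X(\mu))\approx F(0)-F(-i/2)$. The residue theorem for
$F(z)/\sinh2\pi z$ yields
\[
 F(0)-F(-i/2)=\int\frac{F(t+i/4)-F(t-3i/4)}{\cosh2\pi t}\,dt .
\]
By the KMS condition, the numerator equals $\vp([\alpha_{t-3i/4}(Z),A])$. For
$|t|\le h^2$, the element $\alpha_{t-3i/4}(Z)$ is within $e^\mu\eta$ of an
even element of $\Al_\Lambda$, which commutes with $A$. The region $|t|>h^2$
contributes at most $Ce^{\mu-2\pi h^2}$. This proves \eqref{eq:null}.

\medskip\noindent\textit{Step 3: energy-lowering parts.}
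Let
\[
 k(s)=\prod_{n\ge1}\frac{\sin(s/4n^2)}{s/4n^2}.
\]
This is the Fourier transform of an even probability measure supported in
$[-\frac12,\frac12]$. Counting the factors with $4n^2\le|s|/e$ shows that
$|k(s)|\le Ce^{-c\sqrt{|s|}}$. For $j\in\B$ define the odd element
\[
 b_j=\frac{\gamma_j}2+\frac i{2\pi}\int_0^\infty\frac{k(hs)}s
 \bigl(\tau_s(\gamma_j)-\tau_{-s}(\gamma_j)\bigr)\,ds .
\]
Then $b_j+b_j^*=\gamma_j$. The difference in the integrand has norm at most
$2hs$, so $\|b_j\|\le C$. Its seminorm $d$ is at most $4hs$. For $s\le h^3$ it
is also at most $4e^{-h^4}$ by \eqref{eq:d}, hence at most
$4\sqrt{hs}\,e^{-h^4/2}$. So $d(b_j)$ is negligible. For distinct $j,l\in\B$,
\eqref{eq:LR} gives
\begin{equation}\label{eq:anti}
 \|\{b_j,\gamma_l\}\|\le C\int_0^\infty\frac{|k(s)|}s
 \min\{1,(e^{vs}-1)e^{-|j-l|}\}\,ds\le Ce^{-c\sqrt{|j-l|}},
\end{equation}
as is seen by splitting the integral at $s=|j-l|/2v$. The final bound also
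holds for $j=l$.

Say that $Y$ has frequency $\mu$ if $[H,Y]=\mu Y$. In passing from $\gamma_j$
to $b_j$, the component of frequency $\mu$ is multiplied by
$\frac12-\frac1\pi\int_0^\infty k(hs)s^{-1}\sin(\mu s)\,ds$, which vanishes
for $\mu>h/2$. Thus the frequencies of $b_j$ lie in $\Sigma=[-2\|H\|,h/2]$.
The function $e^{-izh/2}\tau_z(b_j)$ is then bounded in the lower half-plane.
By the Phragm\'en--Lindel\"of principle,
$\|\tau_{t-is}(b_j)\|\le e^{sh/2}\|b_j\|$ for $s\ge0$. Shifting the contour
gives $\|\widehat b_j(\mu)\|\le Ce^{s^2-s(\mu-h/2)}$. We optimize in $s$,
argue in the same way at the other end of $\Sigma$, and obtain
\begin{equation}\label{eq:tail}
 \|\widehat b_j(\mu)\|\le Ce^{-\operatorname{dist}(\mu,\Sigma)^2/4}.
\end{equation}

\medskip\noindent\textit{Step 4: almost orthogonality.}
Define the even elements
\[
 N=\sum_{j\in\B}b_j^*b_j,\qquad Q=(1+m^2N)^{-1}.
\]
Then $0\le Q\le1$, $1-Q\le m^2N$, and $d(Q)$ is negligible. Moreover
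$\|b_jQ\|^2\le\|QNQ\|\le m^{-2}$. From
\[
 Q\gamma_j\gamma_lQ=(b_jQ)^*\gamma_lQ+Q\{b_j,\gamma_l\}Q-Q\gamma_lb_jQ
\]
and \eqref{eq:anti} we get
$\|Q\gamma_j\gamma_lQ\|\le2/m+Ce^{-c\sqrt{|j-l|}}$. The Schur test gives
\begin{equation}\label{eq:gram}
 \Bigl\|\sum_{j\in\B}\gamma_jQ^2\gamma_j\Bigr\|
 =\bigl\|(Q\gamma_j\gamma_lQ)_{j,l\in\B}\bigr\|\le C .
\end{equation}

\medskip\noindent\textit{Step 5: construction of $R$.}
Put $\lambda(\mu)=e^{-h}(1+h-\mu)$ and $w=\max\{\lambda-m\lambda^2,0\}$. Then
$w\le1/(4m)$ and $w(\mu)\le e^{-\mu}$, and the support of $w$ has length
$e^h/m$. Let $w_0$ equal $e^{-3h/4}$ on $[-2\|H\|-h,\,3h/4]$ and vanish
elsewhere, so that $w_0(\mu)\le\min\{1,e^{-\mu}\}$. Define the even element
\[
 R_0=\sum_{j\in\B}\int w(\mu)T_{\gamma_jQ}(\mu)\,d\mu
 +\frac1m\sum_{j\in\B}\int w_0(\mu)T_{b_j}(\mu)\,d\mu .
\]
By \eqref{eq:null}, $\vp(AR_0)$ is negligible for odd contractions
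$A\in\Al_{\Lambda^c}$. By \eqref{eq:planch} and \eqref{eq:gram},
\[
 R_0\le\tfrac14\M(Q^2)+e^{1/2}\M\Bigl(\sum_j\gamma_jQ^2\gamma_j\Bigr)
 +\frac1m\sum_j\M\bigl(b_j^*b_j+e^{1/2}b_jb_j^*\bigr)\le C .
\]

For the lower bound we keep only the first term of each $T_X$. Let
$X=\gamma_jQ$. Since $\Real[H,Q]=0$,
\begin{align*}
 \Real(X^*[H,X])&=Q\gamma_j[H,\gamma_j]Q+\Real\bigl((Q-1)[H,Q]\bigr)\\
 &\le hQ^2+\tfrac12+2\|H\|^2(1-Q)^2 .
\end{align*}
We also have $(1-Q)^2\le m^2N$ and $Q^2\ge1-2m^2N$. Hence
\[
 (1+h)X^*X-\Real(X^*[H,X])\ge\tfrac12-h^CN .
\]
Using $w\ge\lambda-m\lambda^2$ and \eqref{eq:planch}, we find that the first
sum in $R_0$ is at least
\[
 \tfrac12me^{-h}-h^Ce^{-h}\M(N)-h^Ce^{-2h}.
\]
By \eqref{eq:planch} and \eqref{eq:tail}, the second part of $R_0$ is at least
$m^{-1}e^{-3h/4}\M(N)-\eta$. For large $h$ the total coefficient of $\M(N)$ is
positive, and so $R_0\ge\frac14me^{-h}$. Since $|\Lambda|=3^\nu m$, the
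element $R=R_0/C$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fr}]
Assume (a). Replacing $\Phi$ by $\beta\Phi$ and $g$ by $|\beta|g$, we may take
$\beta=1$. By Theorem \ref{thm:gen} we may assume that $g$ is unbounded. Let
$\vp$ be a Gibbs state, and for finite $\J$ put
\[
 o(\J)=\sup\{|\vp(A)|:\ A\in\Al_\J\text{ odd},\ \|A\|\le1\}\le1 .
\]
Fix $h_*\ge h_0$ and put $\zeta=e^{-h_*}/\kappa$. Let $\Lambda$ be a cube as
in Lemma \ref{lem:cube}, with $h\ge h_*$ and $\Lambda\cap\J=\emptyset$. Put
$p_\Lambda=\kappa|\Lambda|e^{-h}$, so that $e^{-2h}\le p_\Lambda\zeta$. If
$A\in\Al_\J$ is an odd contraction, then $A(1-R)$ is odd and has norm at most
$1-p_\Lambda$. Therefore
\begin{equation}\label{eq:iter}
 o(\J)-\zeta\le(1-p_\Lambda)\bigl(o(\J\cup\Lambda)-\zeta\bigr).
\end{equation}

Let $g_n=g(2^n)$. By (a) and monotonicity, $\sum_n2^{n\nu}e^{-g_n}=\infty$.
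The terms with $g_n>2\nu n$ have a finite sum, and we discard them. For each
remaining large $n$, the box $(2^{n-1},2^n]^\nu$ is disjoint from $\J$, we
have $\eps_j\le g_n$ on it, and $g_n\ge h_*$. Its side exceeds
$3\lceil g_n^5\rceil$. It thus contains disjoint cubes of side
$3\lceil g_n^5\rceil$ covering at least a fraction $2^{-\nu}$ of its sites.
The family of all these cubes is disjoint and has $\sum p_\Lambda=\infty$.
Iterating \eqref{eq:iter} gives $o(\J)\le\zeta$. Letting $h_*\to\infty$, we
get $o(\J)=0$ for every $\J$, which is (b).

Assume that (a) fails. Let $e$ be a unit coordinate vector. In
Lemma \ref{lem:model} take $S_0=\{\gamma_0\}$. Take the pairs
$\{\gamma'_{ne},\gamma_{(n+1)e}\}$, $n\ge0$, with couplings $g(n)$. For each
site $j$ off this ray take the pair $\{\gamma_j,\gamma_j'\}$ with coupling
$g(|j|)$. Then $\eps_j\le g(|j|)$, and the series in Lemma \ref{lem:model} is
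the series in (a).
\end{proof}

\noindent\textit{Remark 2.}
For $g(s)=\log(2+s)$ and $\beta>0$, the last model has only even KMS states
when $\beta\le\nu$, and has noneven ones when $\beta>\nu$.

\medskip\noindent\textit{Remark 3.}
Monotonicity of $g$ is used in the first half of the proof only to find the
cubes. We do not know whether, for finite-range potentials with arbitrarily
irregular $\eps_j$, the condition $\sum_je^{-|\beta|\eps_j}=\infty$ alone
implies evenness.

\section{Local thermal stability and evenness}

We now drop all conditions on range and growth. The LTS condition is the one
used in \cite{M}, called LTS-P in \cite{AMLTS}; see the Appendix.

\begin{thm}\label{thm:lts}
Let $\alpha_t$ be an even dynamics satisfying {\rm(I, II)}, with potential
$\Phi$, and let $\beta\in\R$. A state satisfies the $(\Phi,\beta)$-LTS
condition if and only if it is an even $(\alpha_t,\beta)$-KMS state.
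\end{thm}

\begin{proof}
Even KMS states satisfy LTS by \cite{AMLTS}. For the converse we adapt the
limiting argument of Powers and Sakai \cite{PS} to boundary terms which need
not be even.

Let $\vp$ satisfy LTS and let $\I_n\nearrow\Znu$. By Lemma \ref{lem:lts} and a
diagonal choice, there are local densities
\[
 \rho_n=\exp(W_n-\beta H_n)
\]
such that $\tr(\rho_n\,\cdot\,)\to\vp$ in the weak$^*$ topology. Here $H_n$ is
even and self-adjoint, $\|H_n-H(\I_n)\|\to0$, and $W_n=W_n^*\in\Al_{\I_n^c}$.

Fix $p\in\{0,1\}$ and let $\Al^p=\{X:\Theta(X)=(-1)^pX\}$. Put
$\rho_n'=\Theta^p(\rho_n)$ and
\[
 V_n(z)X=(\rho_n')^{-iz}X\rho_n^{iz},\qquad X\in\Al .
\]
For real $z$ this is a norm-continuous group of isometries of $\Al$. If
$X\in\Al^p\cap\Al_{\I_n}$, then $\Theta^p(W_n)X=XW_n$. So the generator of
$V_n$ maps $X$ to $i\beta[H_n,X]$, which tends to $\beta\delta(X)$. By (II)
and the evenness of the dynamics, $\Alloc\cap\Al^p$ is a core for the
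generator of $\alpha_{\beta t}$ on $\Al^p$.

We apply the Trotter--Kato theorem in the form
\cite[Chapter 1, Theorem 6.1]{EK}. It says that convergence of generators on a
core implies strong convergence of contraction semigroups, also when the limit
acts only on a closed subspace. We obtain
\[
 \|V_n(t)X-\alpha_{\beta t}(X)\|\to0\qquad(X\in\Al^p,\ t\in\R).
\]

For $A\in\Al$ and $X\in\Al^p$, let $F_n(z)=\tr(\rho_nA\,V_n(z)X)$. This entire
function is bounded on the strip $0\le\Imag z\le1$, and
\[
 F_n(t+i)=\tr\bigl(\rho_n'\,(V_n(t)X)\,A\bigr).
\]
By the three lines theorem, $|F_n|\le\|A\|\|X\|$ on the strip. By the Poisson
formula and dominated convergence, $F_n$ converges to a bounded function $F$,
continuous on the strip and analytic inside, with
\begin{equation}\label{eq:twist}
 F(t)=\vp(A\alpha_{\beta t}(X)),\qquad
 F(t+i)=\vp\Theta^p(\alpha_{\beta t}(X)A).
\end{equation}

Take $p=1$ and $A=1$. Then $F(t+i)=-F(t)$, so $F$ extends to a bounded
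antiperiodic entire function. It vanishes by Liouville's theorem. Hence
$\vp(X)=0$ for every odd $X$, and $\vp$ is even. Now \eqref{eq:twist} is the
KMS condition for both values of $p$.
\end{proof}

In particular, none of the noneven KMS states constructed above is locally
thermally stable. One might hope that LTS implies evenness for every
potential. This is false, because an odd boundary term can survive at
infinity. The construction iterates a second-order perturbation gadget of the
kind used in \cite{OT}.

\begin{pro}\label{pro:ltsodd}
For every $\beta>0$ there is a quadratic potential $\Phi$ which has a noneven
$(\Phi,\beta)$-LTS state.
\end{pro}

\begin{proof}
Label the sites by $0,1,2,\dots$ and let $\Lambda_n=\{0,\dots,n\}$. We
construct even self-adjoint $U_n\in\Al_{\Lambda_n}$ and numbers $\lambda_n>0$,
starting from $U_0=0$ and $\lambda_0=1$. Let $\vp_n$ be the state of
$\Al_{\Lambda_n}$ with density proportional to $e^{-\beta L_n}$, where
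$L_n=U_n+\lambda_n\gamma_n'$. Thus $\vp_0(\gamma_0')=-\tanh\beta$.

Given $U_n$ and $\lambda_n$, put $q=a_{n+1}^*a_{n+1}$ and $\Pi=1-q$. For $s>0$
set
\[
 \lambda_{n+1}=s\sqrt{\lambda_n/2},\qquad
 U_{n+1}=U_n+s^2q+i\lambda_{n+1}\gamma_n'\gamma_{n+1}.
\]
Then $L_{n+1}=U_n+s^2q+sV$, where
$V=\sqrt{\lambda_n/2}\,(i\gamma_n'\gamma_{n+1}+\gamma_{n+1}')$. The element
$U_n$ commutes with $\Pi$, while $V\Pi=qV$. Since
$i\gamma_{n+1}\gamma_{n+1}'=2q-1$, we have $V^2\Pi=\lambda_n(1-\gamma_n')\Pi$.
The Schur complement formula shows that, for nonreal $z$,
\[
 (L_{n+1}-z)^{-1}\to(L_n-\lambda_n-z)^{-1}\Pi\qquad(s\to\infty).
\]
Also $L_{n+1}$ is bounded below uniformly in $s$, because
\[
 s^2q+sV+V^2\Pi=(sq+V\Pi)^*(sq+V\Pi)\ge0 .
\]
Hence $e^{-\beta L_{n+1}}\to e^{-\beta(L_n-\lambda_n)}\Pi$. We fix $s$ so
large that
$\|\vp_{n+1}|_{\Al_{\Lambda_n}}-\vp_n\|\le2^{-n-2}\tanh\beta$.

The $\vp_n$ then converge on $\Alloc$ to a state $\vp$ with
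\[
 \|\vp|_{\Al_{\Lambda_n}}-\vp_n\|\le2^{-n-1}\tanh\beta .
\]
In particular $\vp(\gamma_0')\ne0$. Up to scalars, the terms of the $U_n$ form
a quadratic potential in which each site occurs in at most three terms. For
fixed finite $\I$ and large $n$, we have $H(\I)\in\Al_{\Lambda_n}$ and
$L_n-H(\I)\in\Al_{\Lambda_n\setminus\I}$. By Lemma \ref{lem:lts}, $\vp$
satisfies LTS.
\end{proof}

\appendix
\section{Appendix}
\subsection{The LTS condition and finite volumes}

We write $S(\omega\|\psi)$ for the relative entropy. For densities with
respect to $\tr$ it equals $\tr D_\omega(\log D_\omega-\log D_\psi)$. For
finite $\I$ put
\[
 G_\I(\omega)=S(\omega\|\omega\circ E_{\I^c})+\beta\,\omega(H(\I)).
\]
This is minus the conditional free energy of \cite{M}. We call $\vp$ stable in
$\I$ if $G_\I(\vp)\le G_\I(\omega)$ for all states $\omega$ agreeing with
$\vp$ on $\Al_{\I^c}$. The $(\Phi,\beta)$-LTS condition means stability in
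every finite $\I$.

\begin{lem}\label{lem:lts}
Let $\Lambda_n\nearrow\Znu$ be finite sets containing $\I$. A state $\vp$ is
stable in $\I$ if and only if there are states $\vp_n$ of $\Al_{\Lambda_n}$
with densities
\[
 \exp\bigl(W_n-\beta E_{\Lambda_n}(H(\I))\bigr),\qquad
 W_n=W_n^*\in\Al_{\Lambda_n\setminus\I},
\]
such that $\|\vp|_{\Al_{\Lambda_n}}-\vp_n\|\to0$.
\end{lem}

\begin{proof}
Write $H_n=E_{\Lambda_n}(H(\I))$, so that $H_n\to H(\I)$. For a state
$\omega$, let $D$ and $D'$ be its densities on $\Al_{\Lambda_n}$ and
$\Al_{\Lambda_n\setminus\I}$, and put
\[
 f_n(\omega)=\tr D\log D+\beta\omega(H_n),\qquad
 G_n(\omega)=f_n(\omega)-\tr D'\log D'.
\]
Then $G_n(\omega)-\beta\omega(H_n)$ is the relative entropy of the
restrictions of $\omega$ and $\omega\circ E_{\I^c}$ to $\Al_{\Lambda_n}$. It
is weak$^*$ continuous in $\omega$, and it increases with $n$ to
$S(\omega\|\omega\circ E_{\I^c})$ \cite{OP}. Consequently
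\begin{equation}\label{eq:lsc}
 G_n(\omega)\to G_\I(\omega),\qquad
 \liminf G_n(\omega_n)\ge G_\I(\omega)\ \text{ if }\omega_n\to\omega
 \text{ weakly}^*,
\end{equation}
and the same holds along subsequences. For self-adjoint
$W\in\Al_{\Lambda_n\setminus\I}$, let $\psi_W$ be the state with density
$e^{W-\beta H_n}/Z_W$. On $\Al_{\Lambda_n}$,
\begin{equation}\label{eq:var}
 S(\omega\|\psi_W)=f_n(\omega)-\omega(W)+\log Z_W .
\end{equation}

Suppose that $\vp$ is stable in $\I$. Let $\omega_n$ minimize $f_n$ among the
states of $\Al_{\Lambda_n}$ agreeing with $\vp$ on
$\Al_{\Lambda_n\setminus\I}$. The function $f_n$ is convex and continuous on a
compact convex set. So \eqref{eq:var} and the minimax theorem give
\begin{align*}
 \inf_WS(\vp|_{\Al_{\Lambda_n}}\|\psi_W)
 &=f_n(\vp)-\sup_W\min_\omega\{f_n(\omega)-\omega(W)+\vp(W)\}\\
 &=f_n(\vp)-f_n(\omega_n)=G_n(\vp)-G_n(\omega_n).
\end{align*}
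Extend $\omega_n$ to $\Al$. Every weak$^*$ limit point agrees with $\vp$ on
$\Al_{\I^c}$. By \eqref{eq:lsc} and stability, the last expression tends to
$0$. Pinsker's inequality now provides the states $\vp_n$, the scalar
$\log Z_W$ being absorbed into $W$.

Conversely, let the $\vp_n$ be given, and let $\omega$ agree with $\vp$ on
$\Al_{\I^c}$. Since $\Al_{\Lambda_n\setminus\I}$ is a full matrix algebra,
taking its relative commutant gives
$\Al_{\Lambda_n}\cong\Al_{\Lambda_n\setminus\I}\otimes M_{2^{|\I|}}$. By
Uhlmann's theorem \cite{U}, the restriction of $\vp_n$ to the first factor has
an extension $\omega_n$ whose fidelity with $\omega|_{\Al_{\Lambda_n}}$ equals
the fidelity of the two restrictions to that factor. Hence
$\|\omega_n-\omega|_{\Al_{\Lambda_n}}\|\to0$. By \eqref{eq:var},
\[
 G_n(\omega_n)-G_n(\vp_n)=S(\omega_n\|\vp_n)\ge0 .
\]
Up to a sign and a constant, the entropy part of $G_n$ is the conditional
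entropy of the second factor. It has a modulus of continuity depending only on
$|\I|$ \cite{AF}. Letting $n\to\infty$, we obtain $G_\I(\omega)\ge G_\I(\vp)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} R.~Alicki, M.~Fannes, Continuity of quantum conditional
information, J. Phys. A 37 (2004) L55--L57.
\bibitem{A70} H.~Araki, On quasifree states of CAR and Bogoliubov
automorphisms, Publ. RIMS 6 (1970/71) 385--442.
\bibitem{AMLTS} H.~Araki, H.~Moriya, Local thermodynamical stability of
fermion lattice systems, Lett. Math. Phys. 60 (2002) 109--121.
\bibitem{AM} H.~Araki, H.~Moriya, Equilibrium statistical mechanics of fermion
lattice systems, Rev. Math. Phys. 15 (2003) 93--198.
\bibitem{AS} H.~Araki, G.~L.~Sewell, KMS conditions and local thermodynamical
stability of quantum lattice systems, Commun. Math. Phys. 52 (1977) 103--109.
\bibitem{BR} O.~Bratteli, D.~W.~Robinson, \emph{Operator Algebras and Quantum
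Statistical Mechanics 2}, 2nd ed., Springer, 1997.
\bibitem{CKG} C.-F.~Chen, M.~J.~Kastoryano, A.~Gily\'en, An efficient and
exact noncommutative quantum Gibbs sampler, arXiv:2311.09207.
\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz, \emph{Markov Processes:
Characterization and Convergence}, Wiley, 1986.
\bibitem{FVV} M.~Fannes, P.~Vanheuverzwijn, A.~Verbeure, Quantum
energy-entropy inequalities: a new method for proving the absence of symmetry
breaking, J. Math. Phys. 25 (1984) 76--78.
\bibitem{FP} J.~Fr\"ohlich, C.~Pfister, On the absence of spontaneous symmetry
breaking and of crystalline ordering in two-dimensional systems, Commun. Math.
Phys. 81 (1981) 277--298.
\bibitem{HK} M.~B.~Hastings, T.~Koma, Spectral gap and exponential decay of
correlations, Commun. Math. Phys. 265 (2006) 781--804.
\bibitem{KIT} A.~Yu.~Kitaev, Unpaired Majorana fermions in quantum wires,
Phys.-Usp. 44 (2001) 131--136.
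\bibitem{LR} O.~E.~Lanford, D.~W.~Robinson, Mean entropy of states in
quantum-statistical mechanics, J. Math. Phys. 9 (1968) 1120--1125.
\bibitem{MV} J.~Manuceau, A.~Verbeure, Non-factor quasi-free states of the
CAR-algebra, Commun. Math. Phys. 18 (1970) 319--326.
\bibitem{M} H.~Moriya, On fermion grading symmetry, arXiv:math-ph/0410020.
\bibitem{M25} H.~Moriya, Mutual entropy and thermal area law in
$C^*$-algebraic quantum lattice systems, arXiv:2510.05823.
\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young, Lieb--Robinson bounds, the
spectral flow, and stability of the spectral gap for lattice fermion systems,
Contemp. Math. 717 (2018) 93--115.
\bibitem{OP} M.~Ohya, D.~Petz, \emph{Quantum Entropy and Its Use}, Springer,
1993.
\bibitem{OT} R.~Oliveira, B.~M.~Terhal, The complexity of quantum spin systems
on a two-dimensional square lattice, Quantum Inf. Comput. 8 (2008) 900--924.
\bibitem{PS} R.~T.~Powers, S.~Sakai, Existence of ground states and KMS states
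for approximately inner dynamics, Commun. Math. Phys. 39 (1975) 273--288.
\bibitem{ROB} D.~W.~Robinson, A characterization of clustering states, Commun.
Math. Phys. 41 (1975) 79--88.
\bibitem{SEW} G.~L.~Sewell, KMS conditions and local thermodynamical stability
of quantum lattice systems II, Commun. Math. Phys. 55 (1977) 53--61.
\bibitem{U} A.~Uhlmann, The ``transition probability'' in the state space of a
$*$-algebra, Rep. Math. Phys. 9 (1976) 273--279.
\end{thebibliography}
\end{document}
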